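\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}
\usepackage{thmtools,thm-restate}
\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Proposition]{prop}
\declaretheorem[name=Corollary]{cor}
\declaretheorem[name=Lemma]{lemma}
\newcommand\WW{\mathscr W}
\newcommand\PP{\mathscr P}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\REV{REV}

\title{Arbitrary Axiologies in Large, Uncertain Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must an axiology behave additively when most of the world lies beyond our influence? Tarsney and Thomas showed that several familiar non-additive axiologies do, given a large and known `background population'. They left open what happens for other axiologies, and under risk. We show that, once the background is uncertain, no assumption about the form of the axiology is needed. Let $V$ be any value function satisfying a minimal Pareto condition, on any finite set of welfare levels. Suppose our choice affects $m$ lives, while $N$ others are drawn independently from a welfare distribution. For all but a fraction $O(m^2/\eps^2N)$ of distributions (away from the boundary of the simplex), the expected value of our options agrees, to relative error $\eps$, with a single additive axiology combined with a constant attitude to risk. The bound is uniform in $V$, and the resulting condition $N\gg m^2$ is sharp. At the remaining distributions we obtain a mixture of additive axiologies. If the importance of one life does not vary exponentially, there are no exceptional distributions and the limiting theory is risk neutral. We also treat risk-weighted evaluation and incomplete or intransitive axiologies, and give conditions under which arguments from astronomical scale extend to small reductions in existential risk.
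\end{abstract}

\section{Introduction}

We know very little about most of the lives that have been lived. We cannot count the animals of the Jurassic or say how well each of them fared, and we know still less about whoever may live in other galaxies. If the value of the world is a sum of contributions from individual lives, then these facts have no bearing on which of our options leads to the best outcome. On other views, they can be decisive.

\citet{TT} discovered that the size of this unaffected \emph{background population} can itself restore additivity. As the background grows, average utilitarianism and variable value views come to rank changes to the \emph{foreground} as critical-level utilitarianism does, and certain egalitarian views come to rank them as prioritarianism does.\footnote{They credit an informal version of the idea to a 2014 blog post by Carl Shulman.} This suggests a sweeping thesis: in a large world, it makes little practical difference whether one accepts additivity, since one ends up acting on some additive axiology anyway. The thesis matters especially for `arguments from astronomical scale', which infer the importance of the far future from the number of lives it may contain.

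Their theorems, however, concern particular families of value functions, and the most general of them (their Theorem 3) assumes differentiability. An opponent of additivity can choose another family, with kinks, thresholds, or irregular dependence on population size. The theorems also concern certain outcomes against a known background, while the practical arguments concern risks. Tarsney and Thomas list as open problems the effect of uncertainty, the behavior of a wider range of axiologies, and the size of background required (\S11).

This paper takes up these three problems together, because the first turns out to be the key to the other two. Consider a crude theory on which a world has value $1$ if the well off outnumber the badly off, and value $0$ otherwise. Against a known background, helping someone is worthless unless it happens to tip the balance. Against a large and uncertain background that is evenly balanced in expectation, each person helped has about the same small chance of tipping it, and so the expected benefits add up. Our main result says that a version of this holds in general.

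\begin{description}
\item[Emergent Additivity]~\\
For every Paretian value function, and for nearly every distribution from which a large background might be sampled, expected value ranks foreground populations approximately as an additive axiology does.
\end{description}

We assume no continuity, concavity, replication invariance, or bound on growth. Nor do we assume any of the principles from which additivity is usually derived.\footnote{The derivations descending from \citet{Harsanyi} use principles about individuals' prospects; see \citet{GSZ} for a recent one. Our Pareto condition concerns outcomes only. \citet{GO} reach a conclusion favorable to additive views by assuming that the agent already gives them some credence.} The error bounds are explicit, and are the same for all value functions.\footnote{A related literature shows that background uncertainty about a payoff disciplines attitudes to risk \citep{Tarsney18,PST,MPSTa}. There, foreground and background payoffs are added by assumption. Exponential functions also characterize stochastic dominance after the addition of suitable noise, and rankings that are invariant under adding independent risks: see \citet{MPSTb} and, in several dimensions, \citet{Fritz} and \citet{Whitmeyer}. We assume no such invariance and do not choose the noise to suit the options.}

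Sections \ref{s:setup} and \ref{s:add} set out the framework and explain why some uncertainty is needed. Section \ref{s:general} states the main theorem, shows that its population threshold is sharp, and describes the exceptional cases. Section \ref{s:moderate} obtains stronger conclusions for theories with moderate stakes, and section \ref{s:beyond} relaxes expected value maximization, completeness and transitivity. Sections \ref{s:obj1} and \ref{s:obj2} consider two objections to the model. Section \ref{s:risk} applies the results to existential risk, and section \ref{s:conc} concludes.

\section{Formal setup}\label{s:setup}

Let $\WW\subset\mathbb R$ be a finite set of welfare levels, with lowest element $\bot$ and highest element $\top\neq\bot$. A \emph{population} specifies how many people are at each level. We write $|X|$ for its size and $\Tot(X)$ for its total welfare. A \emph{value function} $V$ assigns a real number to each population, including the empty one.

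It is convenient to treat non-existence as a further state, $\Omega$. In the \emph{variable-number case} the set of states is $S=\WW\cup\{\Omega\}$, and in the \emph{same-number case} it is $S=\WW$. Unless we say otherwise, results cover both cases. Put $k=|S|$. A \emph{roster} of length $j$ is a function $S\to\mathbb Z_+$ with sum $j$, and $\PP_j$ is the set of these. It records the states of $j$ possible people, its \emph{entries}. We write $w$ for the roster whose only entry is $w$, and evaluate a roster by applying $V$ to the people who exist in it.

\begin{description}
\item[Minimal Pareto]~\\
For every roster $z$ and state $w$, we have $V(z+\bot)\le V(z+w)\le V(z+\top)$.
\end{description}

In the same-number case this is weaker than the usual Pareto principle. In the variable-number case it also says that adding the best possible life never makes things worse, and adding the worst never makes them better. Provided $\bot\le0\le\top$, it holds for total and average utilitarianism, for geometric rank-discounting, and for maximin. (Give the empty population value $0$.)

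A \emph{distribution} $D$ is a probability distribution on $S$. Throughout, $p>0$ is a lower bound on the probabilities $D(w)$. The \emph{sampled background} $Z_N$ is the random roster formed by $N\ge1$ independent draws from $D$. Our choice determines a foreground roster $X\in\PP_m$, where $m\ge2$. In the variable-number case, this is any population of at most $m$ people. Until section \ref{s:beyond}, options are ranked by expected value, so the object of study is
\[
F(X)=\E V(X+Z_N).
\]
A lottery over foregrounds, independent of the background, is evaluated by the expectation of $F$. Since increasing transformations preserve Minimal Pareto, $V$ can incorporate any attitude to risk that expected utility theory permits.

Under Minimal Pareto, the difference between the largest and smallest values of $F$ is
\[
R=F(m\top)-F(m\bot).
\]
We measure errors relative to $R$. An absolute error bound could hold merely because all our options make very little difference to a very large world.

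\section{Additivity}\label{s:add}

Given a weighting function $f\colon S\to\mathbb R$, write $f(X)=\sum_wX(w)f(w)$. An \emph{additive axiology} ranks populations by $f(X)$, where $f(\Omega)=0$. On $\PP_m$ this normalization costs nothing, since subtracting a constant from $f$ shifts every $f(X)$ equally. To evaluate lotteries we must also specify an attitude to risk.

\begin{description}
\item[Additive Utility]~\\
A function $U$ on $\PP_m$ is an \emph{additive utility function} if
\[
U(X)=c+f(X)\qquad\text{or}\qquad U(X)=c+\frac A\kappa\,e^{\kappa f(X)},
\]
where $A>0$, $\kappa\ne0$, and $f(\bot)\le f(w)\le f(\top)$ for all $w$.
\end{description}

Either way, $U$ ranks populations by $f(X)$. The first form is risk neutral with respect to this sum, and the second has constant absolute risk aversion $-\kappa$.\footnote{These are the additive and multiplicative forms that \citet{Keeney} derives from a separability axiom for lotteries. For their role in social evaluation see \citet{BZ} and \citet{FZ}. Here they will appear without that axiom.} Say that $F$ is \emph{$\eps$-additive} if some additive utility function $U$ satisfies
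\[
|F(X)-U(X)|\le\eps R\qquad\text{for all }X\in\PP_m.
\]
In that case, whenever $U$ prefers one population or lottery to another by more than $2\eps R$, so does $F$. If $R>0$ and $\eps<1/2$, the weighting function cannot be constant.

Tarsney and Thomas use a notion that involves no uncertainty. In their sense, $V$ \emph{converges} to the additive axiology $f$, relative to a type of background, if $f(X)>f(Y)$ implies $V(X+Z)>V(Y+Z)$ for all sufficiently large $Z$ of that type. (A type must contain arbitrarily large populations.) Pareto conditions do not secure this.

\begin{restatable}{prop}{KnownProp}\label{p:known}
Let $\WW=\{-2,3\}$ and $V(X)=\Tot(X)+\frac34(-1)^{|X|}$. Then $V$ satisfies Minimal Pareto, but it converges to no additive axiology with $f\neq0$, relative to any type of background.
\end{restatable}

The example is artificial, but it shows that a theorem about all Paretian value functions needs a further ingredient. Sampling uncertainty is enough. All proofs are deferred to the appendix.

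\section{Paretian views in general}\label{s:general}

\subsection{Nearly all distributions}

We measure sets of distributions by their share of the volume of the probability simplex. Here is the main result.

\begin{restatable}{thm}{MainThm}\label{t:main}
Let $V$ satisfy Minimal Pareto, and let $0<\eps\le1$ and $p>0$. There is a set of distributions of measure at most
\[
\frac{5000\,k}{p^2}\cdot\frac{m^2}{\eps^2N}
\]
such that $F$ is $\eps$-additive for every $D$ outside this set with $\min_wD(w)\ge p$. If $V$ is weakly increasing in each person's welfare, the weighting function can be taken to be weakly increasing on $\WW$.
\end{restatable}

The bound does not involve $V$. So one cannot delay the onset of additivity by making the axiology more extreme, even with advance knowledge of the size of the world. The exceptional set may move as $N$ grows, but a typical distribution is rarely in it.

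\begin{restatable}{cor}{AECor}\label{c:ae}
Let $V$ satisfy Minimal Pareto, let $0<\beta<1/2$, and let $m=m_N=O(N^{1/2-\beta})$. For almost every $D$, the function $F$ is $N^{-\beta/2}$-additive for all $N$ outside a set of natural density zero.
\end{restatable}

Why should this be true? Define the \emph{stake} at $z$ to be
\[
g(z)=\max_wV(z+w)-\min_wV(z+w),
\]
the most that one further entry can matter. The backgrounds that drive a decision are found by weighting their probabilities by their stakes. They may be wildly atypical: a maximin theorist cares only about the remote possibility that nobody else is at the lowest level. But a convexity argument shows that, for most $D$, the stake-weighted backgrounds nearly all have about the same composition. It follows that changing one foreground life multiplies the importance of every other by an approximately fixed factor. Finally, the interaction between two lives must be the same whichever we change first. This symmetry leaves only the two forms in Additive Utility.

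Theorem \ref{t:main} is informative when $N$ is much larger than $m^2$. That requirement cannot be relaxed, even for value functions with constant stakes.

\begin{restatable}{prop}{SharpProp}\label{p:sharp}
In the variable-number case with $\WW=\{-1,1\}$, let
\[
V(X)=\Tot(X)+\sqrt{|X|}\sin\sqrt{|X|}.
\]
Then $V$ satisfies Minimal Pareto and $g\equiv2$. Let $D$ have full support, and put $m=\lceil14\sqrt N\rceil$ and $\eps=\sqrt{1-D(\Omega)}/70$. For all large $N$, the function $F$ is not $\eps$-additive.
\end{restatable}

Two qualifications should be kept in mind. First, the approximating axiology may depend on $D$, $N$ and $m$. An arbitrary $V$ can follow unrelated principles at different population sizes, so there need not be one limit. Second, the theorem is silent on differences that are small compared with $R$. For a theory like geometric rank-discounting, which tends towards leximin \citep[Theorem 7]{TT}, it captures the dominant consideration and leaves the tie-breakers in the error term.

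\subsection{All distributions}

Exceptional distributions do occur. In the same-number case with $\WW=\{0,1,2\}$, let $V(z)=2^{z(2)}-2^{z(0)}$. Then
\[
F(X)=(1+D(2))^N\,2^{X(2)}-(1+D(0))^N\,2^{X(0)}.
\]
If $D(2)\ne D(0)$, one term eventually dominates, and that term is an additive utility function. If $D(2)=D(0)$, neither does. A pair of lives at levels $0$ and $2$ is then better than a pair at level $1$ when a third foreground life is at $2$, and worse when it is at $0$, however large $N$ may be.

In this example $F$ is still a sum of two additive utility functions. The next theorem says that mixing is the only way in which additivity can fail.

\begin{restatable}{thm}{MixThm}\label{t:mix}
Let $V$ satisfy Minimal Pareto. For every $D$ with $\min_wD(w)\ge p$, there is a finite probability mixture $U$ of additive utility functions such that
\[
|F(X)-U(X)|\le\frac{160\sqrt k}{p}\cdot\frac m{\sqrt N}\,R\qquad\text{for all }X\in\PP_m.
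\]
\end{restatable}

So an agent who is certain that additivity is false behaves approximately like one who is certain that it is true, and unsure only about the weights and the right attitude to risk.\footnote{This is an analogue for value functions of the finite de Finetti theorem of \citet{DF}, which approximates an exchangeable probability law by a mixture of independent ones.} No smaller class of mixtures would do. Given $N$ and $D$, any additive utility function, normalized so that $f(\Omega)=0$, arises exactly as $F$ from
\[
V(z)=c+f(z)-\E f(Z_N)\qquad\text{or}\qquad V(z)=c+\frac{Ae^{\kappa f(z)}}{\kappa\,\E e^{\kappa f(Z_N)}},
\]
and mixtures of these value functions satisfy Minimal Pareto.

\section{Views with moderate stakes}\label{s:moderate}

The last example involved stakes that vary exponentially with population size. Most theories are tamer. Under average utilitarianism, for instance, the stake at $z$ is $(\top-\bot)/(|z|+1)$. For such theories we can dispense with exceptional distributions, obtain risk neutrality, and bound the error \emph{per life changed}. Write
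\[
d(X,Y)=\tfrac12\sum_w|X(w)-Y(w)|
\]
for the number of entries that must be changed to turn $X$ into $Y$.

\subsection{A known distribution}

\begin{restatable}{thm}{ModThm}\label{t:mod}
Let $V$ be any value function, let $\min_wD(w)\ge p$, and put $\ell=N+m-1$. Define
\[
f(w)=\E V(w+Z_\ell),\qquad \alpha=\E g(Z_\ell),\qquad M=\max_{z\in\PP_\ell}g(z).
\]
Suppose that $\alpha>0$ and that
\[
\delta:=m\sqrt{\frac{1+\log(M/\alpha)}{pN}}\le\frac12.
\]
Then, for all $X,Y\in\PP_m$,
\[
\bigl|F(X)-F(Y)-\bigl(f(X)-f(Y)\bigr)\bigr|\le12\,\delta\,\alpha\,d(X,Y).
\]
\end{restatable}

Under Minimal Pareto, $\alpha=f(\top)-f(\bot)$, so the error per life is a fraction $12\delta$ of the range of the weighting function. Variation in the stakes enters only through a logarithm. We therefore recover convergence of Tarsney and Thomas's kind, for expected values and along subsequences.

\begin{restatable}{cor}{ConvCor}\label{c:conv}
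In the variable-number case, let $V$ satisfy Minimal Pareto, with positive stakes and $\max_{z\in\PP_n}|\log g(z)|=o(n)$. Let $D$ have full support. Every increasing sequence of background lengths has a subsequence, and a non-constant weighting function $f_\infty$ with $f_\infty(\Omega)=0$, with the following property. If $X$ and $Y$ are populations and $f_\infty(X)>f_\infty(Y)$, then $\E V(X+Z_N)>\E V(Y+Z_N)$ for all large $N$ in the subsequence.
\end{restatable}

\subsection{An unknown distribution}

The threshold $m\approx\sqrt N$ reflects the size of sampling fluctuations. In reality we do not know $D$ either, so our uncertainty about the numbers at each level is of order $N$. This permits much larger foregrounds.

Suppose that $D$ is drawn from a continuously differentiable density $\pi$ that vanishes on the boundary of the simplex, and that $Z_N$ is then sampled from $D$. Let $F$ and $\E$ now average over both stages, and write $\E_D$ for expectation given $D$. Let $\partial_{uv}$ be the derivative in the direction that moves probability from state $v$ to state $u$. For $q>1$, the quantity
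\[
J_q=\max_{u,v}\Bigl(\int_{\pi>0}|\partial_{uv}\log\pi|^q\,\pi\Bigr)^{1/q}
\]
measures how opinionated $\pi$ is.

\begin{restatable}{thm}{DiffThm}\label{t:diff}
Let $V$ be any value function and let the background be as just described. Let $x_0\in\PP_{m-1}$ maximize $\E g(x_0+Z_N)$, with maximum $\alpha>0$, and put $f(w)=F(w+x_0)$. Let $M$ bound $\E_Dg(x+Z_{N+1})$ for all $x\in\PP_{m-2}$ and all $D$ in the support of $\pi$. Then, for all $X,Y\in\PP_m$,
\[
\bigl|F(X)-F(Y)-\bigl(f(X)-f(Y)\bigr)\bigr|\le kJ_q\Bigl(\frac M\alpha\Bigr)^{1/q}\frac mN\,\alpha\,d(X,Y).
\]
\end{restatable}

Again $\alpha=f(\top)-f(\bot)$ under Minimal Pareto. If some $J_q$ is finite and $M/\alpha$ stays bounded, it suffices that $N\gg m$. The ratio is bounded for average utilitarianism when $\pi$ is supported away from the boundary and $m\le N$. More generally, suppose every $J_q$ is finite, as it is for $\pi\propto\exp(-\sum_w1/D(w))$. Taking $q$ large, we see that $m\le N^{1-\beta}$ suffices, for any $\beta>0$ and any theory whose stakes lie between two fixed powers of $N$.

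\section{Beyond expected value}\label{s:beyond}

\subsection{Risk weighting}

Tarsney and Thomas set risk aside partly because non-additive axiologists may have reason to reject expected value maximization. A leading alternative is the following.\footnote{See \citet{Quiggin} and \citet{Buchak}. The proof of Theorem \ref{t:rev} uses the idea of a local utility function, due to \citet{Machina}.}

\begin{description}
\item[Risk-Weighted Expected Value]~\\
A random population $Q$ whose value is always at least $t_0$ is evaluated by
\[
\REV(Q)=t_0+\int_{t_0}^\infty\chi\bigl(\Pr[V(Q)>t]\bigr)\,dt,
\]
where $\chi$ is an increasing function from $[0,1]$ onto $[0,1]$.
\end{description}

\begin{restatable}{thm}{REVThm}\label{t:rev}
Suppose that $0<c_0\le\chi'\le c_1$ and that $\chi'$ is $L$-Lipschitz. Put $\tau=m/\sqrt{pN}$ for a known distribution, and $\tau=mJ_q/N$ for an unknown one. There is a strictly increasing transformation $\tilde V$ of $V$, depending on $m$ and on the law of $Z=Z_N$, such that for any jointly distributed foreground lotteries $X,Y$ independent of $Z$, the differences
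\[
\REV(X+Z)-\REV(Y+Z)\qquad\text{and}\qquad\E\tilde V(X+Z)-\E\tilde V(Y+Z)
\]
agree to within $L\tau\,\E|V(X+Z)-V(Y+Z)|$. The stakes of $\tilde V$ lie between $c_0g$ and $c_1g$. If $V$ satisfies Minimal Pareto, then, although $\tilde V$ varies with $D$, Theorem \ref{t:main} holds for it with the bound multiplied by $(c_1/c_0)^2$.
\end{restatable}

Under Minimal Pareto the extra error is at most $L\tau R$. Theorems \ref{t:mix}--\ref{t:diff} apply to $\tilde V$ directly. Thus smooth risk weighting can change which additive axiology emerges, but it does not prevent one from emerging.

\subsection{Incomplete and intransitive views}

Some axiologies have no value function. Let $\succ$ be any asymmetric betterness relation on populations. An \emph{upgrade} changes one entry of a roster from $\bot$ to another state, or from another state to $\top$.

\begin{description}
\item[Ordinal Pareto]~\\
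Suppose $z'$ results from $z$ by a sequence of upgrades. Then $z\succ y$ implies $z'\succ y$, and $y\succ z'$ implies $y\succ z$. If one of the upgrades is from $\bot$ to $\top$, then $z'\succ z$.
\end{description}

One way to compare prospects using only $\succ$ is to draw an outcome independently from each, and ask which is more likely to be the better.\footnote{See \citet{Blyth}. The rule is an instance of the skew-symmetric bilinear theory of \citet{Fishburn}. It compares probability distributions over outcomes, which is why the two backgrounds are drawn independently. The theorem does not cover rules that compare options state by state.} With $Z,Z'$ independent copies of the background sampled from a known $D$, the advantage of $X$ over $Y$ is
\[
\Phi(X,Y)=\Pr[X+Z\succ Y+Z']-\Pr[Y+Z'\succ X+Z].
\]

\begin{restatable}{thm}{OrdThm}\label{t:ord}
Let $\min_wD(w)\ge p$. There are $c>0$ and $N_0$, depending only on $D$, with the following property. If $\succ$ satisfies Ordinal Pareto and $N\ge N_0$, then some weighting function $f$ with $f(\top)-f(\bot)\ge c/\sqrt N$ satisfies
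\[
\bigl|\Phi(X,Y)-\bigl(f(X)-f(Y)\bigr)\bigr|\le\frac{12m^2}{pN}\qquad\text{for all }X,Y\in\PP_m.
\]
\end{restatable}

Relative to the range of $f(X)$, the error is again $O(m/\sqrt N)$. On this decision rule, approximate completeness and transitivity emerge along with additivity, at every distribution with full support.

\section{Objection 1: Lives are not independent}\label{s:obj1}

Real lives are correlated through shared environments and histories, so a sampled background may seem too special. There are two replies.

First, only part of the background need be sampled. If the rest is an arbitrary random population $Q$, independent of $Z_N$, we can replace $V(z)$ by $\E V(z+Q)$, assuming that these expectations are finite. This preserves Minimal Pareto, so Theorems \ref{t:main} and \ref{t:mix} hold with the same bounds.

Second, independence need only hold conditionally. Suppose we divide our credence among finitely many hypotheses $H$, each specifying its own $Q$, $D$ and $N$. Applying Theorem \ref{t:mix} under each and averaging, we again obtain a mixture of additive utility functions. Its relative error is at most the average of the separate error bounds, with weights proportional to $\Pr[H]R_H$, where $R_H$ is the range of $F$ given $H$.

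These weights mark a real limitation. If a theory makes our choices matter enormously more in small worlds, an improbable small-world hypothesis can dominate.\footnote{\citet{Tarsney23} shows how severe this effect can be for average utilitarianism.} The world must be large on the hypotheses that carry most of the stakes.

\section{Objection 2: Welfare is continuous}\label{s:obj2}

One might also suspect that the results depend on there being finitely many welfare levels. Suppose instead that $\WW=[\bot,\top]$, and that $V$ is measurable and weakly increasing in each person's welfare. Take the same-number case. Cut $\WW$ into $k$ consecutive bands, fix a distribution within each band, and let $D$ give the probabilities of the bands.

Evaluate a roster of bands by the expected value of $V$ when each life is drawn independently from its band. This value function satisfies Minimal Pareto, so Theorems \ref{t:main} and \ref{t:mix} supply an approximation $U$ with some error $\eps R$. Now let $X$ be a foreground with exact welfare levels, none in the two outer bands. Let $X^-$ and $X^+$ place each of its members one band lower and one band higher. Monotonicity gives
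\[
U(X^-)-\eps R\le F(X)\le U(X^+)+\eps R.
\]
Additivity therefore holds up to a small displacement of welfare levels. Our bounds are polynomial in $k$ and $1/p$, so the number of bands can grow as a power of $N$. The argument also covers the variable-number case if $V$ satisfies Minimal Pareto and the outer bands are the single points $\bot$ and $\top$.

\section{The value of reducing existential risk}\label{s:risk}

We can now address the question about risk that \citet[\S9]{TT} leave open. Compare two changes to the status quo. The first moves probability $\Delta$ from extinction to a future containing $n_1$ additional lives at level $w$. The second improves $n_0$ present lives by any amount. Let $m$ be large enough to include everyone concerned.

Assume Minimal Pareto and the setting of Theorem \ref{t:diff}. Normalize so that $\alpha=1$ and $f(\Omega)=0$, and put $\eps=kJ_qM^{1/q}m/N$. The first change raises expected value by at least $\Delta n_1(f(w)-\eps)$, and the second by at most $n_0(1+\eps)$. So reducing the risk is better whenever
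\begin{equation}\label{e:risk}
\Delta\,n_1\,\bigl(f(w)-\eps\bigr)>n_0\,(1+\eps).
\end{equation}
This is the inequality that an additive theorist would use, apart from $\eps$. The error in evaluating the first change is itself proportional to $\Delta$, so it does not swamp the comparison when $\Delta$ is tiny. Under risk weighting, use $f$, $\alpha$ and $M$ for $\tilde V$. Then $\E|V(X+Z)-V(Y+Z)|\le\E\,d(X,Y)/c_0$, and Theorem \ref{t:rev} gives the same conclusion with $\eps$ increased by $L\tau/c_0$.

Condition \eqref{e:risk} leaves room for resistance. One can hold that future lives fall below the effective critical level, so that $f(w)\le0$; or that the future is too large relative to the background; or that the stakes vary so violently that $\eps$ is not small. But denying additivity, by itself, does not answer the argument.

\section{Conclusion}\label{s:conc}

The tendency of non-additive axiologies to become additive in large worlds does not depend on their having convenient formulas. Given expected value maximization and a sampled background, it follows from anonymity and Minimal Pareto at nearly every distribution, as soon as $N\gg m^2$. At the other distributions one obtains a mixture of additive axiologies.

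Several questions remain. We have not treated person-affecting views, which need more information than anonymous populations provide. We have covered only some alternatives to expected value maximization. And the results do not tell us \emph{which} additive axiology we should act on. That depends on the original theory and on what we believe about the rest of the world.

\appendix
\section{Results}

Throughout, $\|\cdot\|$ is the maximum norm. For a roster $z$ of length $j\ge1$, define
\[
\rho_z(w)=\frac{z(w)}{jD(w)}.
\]
Since $\sum_wD(w)\rho_z(w)=1$, we have $\max_w\rho_z(w)\ge1$. Put $\ell=N+m-1$ and $\sigma=m/(pN)$. Three lemmas contain the method behind Theorems \ref{t:main} and \ref{t:mix}.

\begin{lemma}\label{l:lr}
Let $x_1,\dots,x_j\in S$, with $j\le m-1$. There are functions $\theta_1,\dots,\theta_j$ on $\PP_\ell$ with $|\theta_i(z)-\rho_z(x_i)|\le\sigma$ such that, for every function $h$ on $\PP_\ell$,
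\[
\E h(x_1+\dots+x_j+Z_{\ell-j})=\E\Bigl[h(Z_\ell)\prod_{i=1}^j\theta_i(Z_\ell)\Bigr].
\]
\end{lemma}

\begin{proof}
Let $n_i$ count the indices $i'<i$ with $x_{i'}=x_i$. Dividing the two multinomial probabilities gives the identity with
\[
\theta_i(z)=\frac{\max\{z(x_i)-n_i,0\}}{(\ell-i+1)D(x_i)}.
\]
Since $0\le n_i\le i-1$ and $0\le z(x_i)\le\ell$, the numbers $D(x_i)\theta_i(z)$ and $z(x_i)/\ell$ differ by at most $(i-1)/(\ell-i+1)\le m/N$.
\end{proof}

For $0\le a\le b$ with $b\ge1$, let $T(a,b)=\sum_{i=1}^mb^{i-1}a^{m-i}$. This is increasing in both arguments, and equals $(b^m-a^m)/(b-a)$ if $a<b$. Its derivative in the direction $(1,1)$ is therefore $m\sum_{i=1}^{m-1}b^{i-1}a^{m-1-i}$, which is at most $mT(a,b)$. Hence
\begin{equation}\label{e:T}
T(a+t,b+t)\le e^{mt}\,T(a,b)\qquad(t\ge0).
\end{equation}
For $r\colon S\to[0,\infty)$ with $\max r\ge1$, write $T(r)=T(\min r,\max r)$. For two such functions, \eqref{e:T} gives
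\begin{equation}\label{e:T2}
T(r')\le e^{m\|r-r'\|}\,T(r).
\end{equation}

When $\alpha=\E g(Z_\ell)>0$, define the \emph{stake-weighted} expectation by $\E^*h=\E[g(Z_\ell)h(Z_\ell)]/\alpha$. The next lemma says that $F$ is nearly additive if the composition of the background is nearly constant under $\E^*$.

\begin{lemma}\label{l:key}
Let $V$ satisfy Minimal Pareto, with $\alpha>0$. Let $r\colon S\to[0,\infty)$ have $\max r\ge1$, and put $\xi(z)=\|\rho_z-r\|+\sigma$. There is a limit $U$ of additive utility functions such that
\[
U(m\top)-U(m\bot)=\alpha T(r)\qquad\text{and}\qquad\|F-U\|\le\alpha T(r)\,\E^*\bigl(e^{9m\xi}-1\bigr).
\]
Their weighting functions are increasing transformations of $w\mapsto\E V(w+Z_\ell)$.
\end{lemma}

\begin{proof}
Rescale $V$ so that $\alpha=1$. Put
\[
h_w(z)=V(z+w)-V(z+\bot),\qquad\phi(w)=\E h_w(Z_\ell),\qquad\eta=\E^*\xi.
\]
Minimal Pareto gives $0\le h_w\le h_\top=g$, so $0=\phi(\bot)\le\phi(w)\le\phi(\top)=1$.

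We first show that $r$ is nearly an affine function of $\phi$. Let $A(w,u)=\E h_w(u+Z_{\ell-1})$. By Lemma \ref{l:lr} with $j=1$,
\[
|A(w,u)-\phi(w)r(u)|\le\E[h_w(Z_\ell)\xi(Z_\ell)]\le\eta.
\]
Expanding the definitions shows that $A(\top,w)-A(\top,\bot)=A(w,\top)-A(w,\bot)$. Therefore
\begin{equation}\label{e:affine}
\bigl|r(w)-(1-\phi(w))r(\bot)-\phi(w)r(\top)\bigr|\le4\eta.
\end{equation}

Suppose that $r(\bot)\le r(\top)$. Let $a=\min r$, $b=\max r$ and $s(w)=a+(b-a)\phi(w)$. By \eqref{e:affine}, $a$ is within $4\eta$ of $r(\bot)$ and $b$ is within $4\eta$ of $r(\top)$. Thus $\|s-r\|\le8\eta$.

For $X=x_1+\dots+x_m$, raising the entries from $\bot$ one at a time gives
\begin{equation}\label{e:tele}
F(X)=F(m\bot)+\sum_{i=1}^m\E h_{x_i}\bigl(x_1+\dots+x_{i-1}+(m-i)\bot+Z_N\bigr).
\end{equation}
Define correspondingly
\begin{equation}\label{e:U}
U(X)=F(m\bot)+\sum_{i=1}^m\phi(x_i)\,s(x_1)\cdots s(x_{i-1})\,a^{m-i}.
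\end{equation}
If $a=b$, the sum is $a^{m-1}\phi(X)$, so $U$ is an additive utility function. If $a<b$, substituting $\phi=(s-a)/(b-a)$ makes the sum telescope to
\[
\frac{s(x_1)\cdots s(x_m)-a^m}{b-a}.
\]
For $a>0$ this gives an additive utility function with $f=\log s$ and $\kappa=1$. For $a=0$ it gives a limit of such functions. In all cases $U(m\top)-U(m\bot)=T(a,b)$.

Apply Lemma \ref{l:lr}, with $j=m-1$, to the $i$th term of \eqref{e:tele}. Each factor $\theta$ is within $t=\xi+8\eta$ of the corresponding factor $s(x_1),\dots,s(x_{i-1}),a,\dots,a$ in \eqref{e:U}. In general, if $s_j\ge0$ and $|\theta_j-s_j|\le t$, then $|\prod\theta_j-\prod s_j|\le\prod(s_j+t)-\prod s_j$, and this bound increases with each $s_j$. Since $s\le b$ and $0\le h_{x_i}\le g$, the $i$th terms of \eqref{e:tele} and \eqref{e:U} differ by at most
\[
\E^*\bigl[(b+t)^{i-1}(a+t)^{m-i}-b^{i-1}a^{m-i}\bigr].
\]
Summing and using \eqref{e:T}, we get $\|F-U\|\le T(a,b)\,\E^*(e^{mt}-1)$. By Jensen's inequality,
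\[
\E^*e^{mt}=e^{8m\eta}\,\E^*e^{m\xi}\le(\E^*e^{m\xi})^9\le\E^*e^{9m\xi}.
\]

If instead $r(\bot)>r(\top)$, run the same argument for $-V$ with the roles of $\bot$ and $\top$ exchanged, and negate the result. This leaves $g$ unchanged and replaces $\phi$ by $1-\phi$. The resulting functions have $\kappa=-1$ and $f=-\log(b-(b-a)\phi)$, which is again increasing in $\phi$.
\end{proof}

\begin{lemma}\label{l:cosh}
Let $0<\gamma\le1/10$. Suppose random variables $Y_w$, for $w\in S$, satisfy $\E\cosh Y_w\le e^{B_w}$, where $B_w\ge0$ and $\sum_wB_w\le\gamma^2$. Then $\E\exp(\gamma+\max_w|Y_w|)-1<4\gamma$.
\end{lemma}

\begin{proof}
Let $Y=\max_w|Y_w|$. Then
\[
\E(\cosh Y-1)\le\sum_w(e^{B_w}-1)\le e^{\gamma^2}-1\le2\gamma^2.
\]
Since $Y^2\le2(\cosh Y-1)$, we have $\E Y\le2\gamma$. Since $e^Y\le1+Y+2(\cosh Y-1)$, we have $\E e^Y\le1+2\gamma+4\gamma^2\le1+2.4\gamma$. Multiply by $e^\gamma\le1+1.1\gamma$.
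\end{proof}

\KnownProp*

\begin{proof}
The parity term changes by at most $3/2$, which gives Minimal Pareto. Suppose $V$ converges to $f\ne0$. If $f$ is not a positive multiple of $w\mapsto w$, there is an integer vector on which $f$ is positive and $\Tot$ is less than $-3/2$. Write it as a difference $X-Y$ of populations. Then $f(X)>f(Y)$, but $V(X+Z)<V(Y+Z)$ for every $Z$, a contradiction.

Otherwise, let $C$ consist of three people at levels $3,-2,-2$, so that $f(X)>f(X+C)$ for every $X$. For any $Z$, one of the two choices $X=\top$ and $X=\top+\top$ makes $|X+Z|$ odd. For that choice, $V(X+C+Z)-V(X+Z)=1/2$. This again contradicts convergence.
\end{proof}

\MainThm*

\begin{proof}
If $g$ vanishes on $\PP_\ell$, then $F$ is constant for every $D$ and we are done. Otherwise $\alpha>0$ for every $D$ with full support. We may assume that the stated bound is less than $1$. Put $\gamma=\eps/12$. Then $9m\sigma=9m^2/(pN)\le\gamma$.

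The first step is to show that $\E^*$ is concentrated for most $D$.\footnote{Obtaining concentration for most parameter values from the convexity of a log-partition function is a standard device in statistical mechanics; see, for example, \citet{GG}.} For $t\in\mathbb R^S$ define
\[
\psi(t)=\log\sum_{z\in\PP_\ell}g(z)\,\frac{\ell!}{\prod_wz(w)!}\,e^{t\cdot z}.
\]
When $D(w)$ is proportional to $e^{t_w}$, the summands are proportional to the stake-weighted probabilities of the rosters $z$. So $\partial_w\psi=\E^*z(w)\in[0,\ell]$, and $\partial_w^2\psi$ is a variance, hence non-negative. Let $\lambda=9m/(p\ell)$, let $e_w$ be the $w$th unit vector, and put
\[
B_w(t)=\psi(t+\lambda e_w)+\psi(t-\lambda e_w)-2\psi(t)=\int_{-\lambda}^{\lambda}(\lambda-|v|)\,\partial_w^2\psi(t+ve_w)\,dv\ \ge0.
\]
With the other coordinates fixed, $\int_{\mathbb R}\partial_w^2\psi\,dt_w\le\ell$. Hence $\int_{\mathbb R}B_w\,dt_w\le\lambda^2\ell$.

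Now choose the $e^{t_w}$ to be independent exponential random variables with mean $1$. Then $D$ is uniform on the simplex, and each $t_w$ has density $e^{v-e^v}\le1/e$. The mean of $\sum_wB_w$ is therefore at most
\[
\frac{k\lambda^2\ell}{e}\le\frac{30km^2}{p^2N}.
\]
Each $B_w$ depends only on $D$. By Markov's inequality, the set of $D$ with $\sum_wB_w>\gamma^2$ has measure at most $4320\,km^2/(\eps^2p^2N)$. This is our exceptional set.

Fix $D$ outside it, with $\min_wD(w)\ge p$. Let $r=\E^*\rho_z$. Then $\sum_wD(w)r(w)=1$, so $\max r\ge1$. Put $Y_w=\lambda(z(w)-\E^*z(w))$. We have
\[
B_w=\log\E^*e^{Y_w}+\log\E^*e^{-Y_w}.
\]
Both terms are non-negative by Jensen's inequality, so $\E^*\cosh Y_w\le e^{B_w}$. In the notation of Lemma \ref{l:key}, $9m\xi\le\gamma+\max_w|Y_w|$. Lemma \ref{l:cosh} now gives
\begin{equation}\label{e:conc}
\E^*\bigl(e^{9m\xi}-1\bigr)<4\gamma.
\end{equation}
By Lemma \ref{l:key}, $\|F-U\|<\eps\alpha T(r)/3$. Also
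\[
R\ge\alpha T(r)-2\|F-U\|\ge\alpha T(r)/3.
\]
So $\|F-U\|<\eps R$. As the inequality is strict, we can replace $U$ by a nearby additive utility function. The claim about monotonicity follows from the last sentence of Lemma \ref{l:key}.
\end{proof}

\AECor*

\begin{proof}
Fix $p$, and let $I_N(D)$ be the indicator of the exceptional set in Theorem \ref{t:main} for $\eps=N^{-\beta/2}$. Its integral is $O(N^{-\beta})$, so $\sum_NI_N(D)/N$ is finite for almost every $D$. For such $D$, Kronecker's lemma gives $n^{-1}\sum_{N\le n}I_N(D)\to0$. Now let $p$ run through a sequence tending to $0$.
\end{proof}

\SharpProp*

\begin{proof}
The function $h(t)=\sqrt t\sin\sqrt t$ has $|h'|\le1$. This gives Minimal Pareto, $g\equiv2$, and $R=2m$. Let $\nu=1-D(\Omega)$. The number of existing background people is $N\nu+\sqrt NG_N$, where $G_N$ has bounded variance and converges in law to a centered normal variable with variance $\nu(1-\nu)$. The difference
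\[
\frac{h(N\nu+\sqrt Ny)}{\sqrt{N\nu}}-\sin\Bigl(\sqrt{N\nu}+\frac y{2\sqrt\nu}\Bigr)
\]
tends to $0$ uniformly for bounded $y$, and is $O(1+|y|)$ wherever it is defined.

For $0\le j\le m/2$, let $X_j$ consist of $j$ people at each of the two levels. Taking $y=G_N+2j/\sqrt N$ and using the convergence of characteristic functions, we obtain, uniformly in $j$,
\[
\frac{F(X_j)}{\sqrt{N\nu}}=e^{-(1-\nu)/8}\sin\Bigl(\sqrt{N\nu}+\frac j{\sqrt{N\nu}}\Bigr)+o(1).
\]
As $j$ increases, the argument of the sine covers more than a full period, in steps tending to $0$. So $F(X_j)$ both rises and falls by at least $(e^{-1/8}-o(1))\sqrt{N\nu}$. But any additive utility function $U$ is monotone along the sequence $X_j$. Hence $\|F-U\|$ is at least half that amount. Since $R=(28+o(1))\sqrt N$ and $e^{-1/8}/56>1/70$, the result follows.
\end{proof}

\MixThm*

\begin{proof}
Put $\gamma=13m\sqrt k/(p\sqrt N)$. It suffices to achieve error $12\gamma R$. A constant function has error $R/2$, so we may assume $\gamma\le1/24$ and $R>0$.

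We condition on half of the background.\footnote{That conditioning on some coordinates makes the others nearly independent is the idea behind the `pinning' arguments of \citet{Montanari} and \citet{RT}.} Let $j=\lfloor N/2\rfloor\ge N/3$ and $N'=N-j$, and put $\ell'=N'+m-1$ and $\sigma'=m/(pN')$. Let $y$ and $z$ be independent samples from $D$ of lengths $j$ and $\ell'$. Then $F=\E F_y$, where $F_y$ is the foreground function for the value function $V(y+\cdot)$ and a background of length $N'$.

Apply Lemma \ref{l:key} to each $F_y$ with $r=\rho_y$, obtaining $U_y$. If the expected stake for $y$ is zero, then $F_y$ is constant and we take $U_y=F_y$. Put $U=\E U_y$, $x=y+z$ and $\xi=\|\rho_z-\rho_y\|+\sigma'$. Then
\[
\|F-U\|\le\E\bigl[g(x)T(\rho_y)(e^{9m\xi}-1)\bigr],\qquad U(m\top)-U(m\bot)=\E\bigl[g(x)T(\rho_y)\bigr].
\]
Since $\rho_x$ is a convex combination of $\rho_y$ and $\rho_z$, \eqref{e:T2} shows that $T(\rho_y)/T(\rho_x)$ lies between $e^{-m\xi}$ and $e^{m\xi}$. Writing $\zeta=e^{10m\xi}-1$, we deduce
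\begin{equation}\label{e:mix}
\|F-U\|\le\E\bigl[g(x)T(\rho_x)\zeta\bigr],\qquad U(m\top)-U(m\bot)\ge\E\bigl[g(x)T(\rho_x)(1-\zeta)\bigr].
\end{equation}

Given $x$, the roster $y$ is a sample of size $j$ drawn from $x$ without replacement. If $H$ counts the marked items in such a sample, then $\E e^{\lambda(H-\E H)}\le e^{\lambda^2j/8}$ for every real $\lambda$ \citep[Theorem 4 and the proof of Theorem 2]{Hoeffding63}. Thus the variables
\[
Y_w=\frac{20m}{pj}\bigl(y(w)-\E[y(w)\mid x]\bigr)
\]
satisfy $\E[\cosh Y_w\mid x]\le\exp(50m^2/(p^2j))$, and the $k$ exponents sum to at most $\gamma^2$. Because $\ell'\ge j$, we have $\|\rho_z-\rho_y\|\le2\|\rho_x-\rho_y\|$. Also $10m\sigma'\le20m^2/(pN)\le\gamma$. So $10m\xi\le\gamma+\max_w|Y_w|$, and Lemma \ref{l:cosh} gives $\E[\zeta\mid x]<4\gamma$ for every $x$.

Let $C=\E[g(x)T(\rho_x)]$, which is positive since $R>0$. By \eqref{e:mix}, $\|F-U\|<4\gamma C$, and
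\[
R\ge(1-4\gamma)C-2\|F-U\|\ge(1-12\gamma)C\ge C/2.
\]
Hence $\|F-U\|<8\gamma R$. Finally, replace each of the finitely many $U_y$ by a sufficiently close additive utility function.
\end{proof}

\ModThm*

\begin{proof}
We begin with an entropy estimate.\footnote{The argument is modeled on the entropic proof of Chang's inequality by \citet{IMR}.} Let $h\colon\PP_j\to[0,M]$, where $j\ge N$. Put $a=\E h(Z_j)$ and $a'=\E h(w+Z_{j-1})$. We claim that
\begin{equation}\label{e:ent}
(\sqrt{a'}-\sqrt a)^2\le\frac{a\log(M/a)}{pN},
\end{equation}
with the right side read as $0$ if $a=0$. In that case $h=0$ and the claim is trivial. Otherwise, consider the probability law on $S^j$ with density $h/a$ relative to $D^j$. Its relative entropy with respect to $D^j$ is at most $\log(M/a)$. All its one-coordinate marginals equal some $D'$, and $D'(w)=D(w)a'/a$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Using also $\log t\ge2(1-t^{-1/2})$, we find
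\[
\frac{\log(M/a)}j\ge\sum_uD'(u)\log\frac{D'(u)}{D(u)}\ge\sum_u\bigl(\sqrt{D'(u)}-\sqrt{D(u)}\bigr)^2\ge p\bigl(\sqrt{a'/a}-1\bigr)^2,
\]
which proves \eqref{e:ent}.

Now fix $w$ and a roster $x=x_1+\dots+x_{m-1}$. Let $h(z)=V(z+w)-\min_uV(z+u)$, so that $0\le h\le g$. Put $a_i=\E h(x_1+\dots+x_i+Z_{\ell-i})$, so that $a_0\le\alpha$. Whenever $a_i\le4\alpha$,
\[
a_i\log(M/a_i)=a_i\log(M/\alpha)+a_i\log(\alpha/a_i)\le4\alpha\bigl(1+\log(M/\alpha)\bigr),
\]
and \eqref{e:ent} gives $|\sqrt{a_{i+1}}-\sqrt{a_i}|\le2\delta\sqrt\alpha/m$. Since $\delta\le1/2$, induction shows that $\sqrt{a_i}\le2\sqrt\alpha$ for all $i\le m-1$. Therefore
\[
|a_{m-1}-a_0|\le2\delta\sqrt\alpha\cdot3\sqrt\alpha=6\delta\alpha.
\]
Subtract these estimates for two states $w,w'$. The minimum cancels, leaving
\[
\bigl|F(x+w)-F(x+w')-\bigl(f(w)-f(w')\bigr)\bigr|\le12\delta\alpha.
\]
Finally, pass from $X$ to $Y$ by $d(X,Y)$ changes of a single entry.
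\end{proof}

\ConvCor*

\begin{proof}
Let $f_N(w)=\bigl(\E V(w+Z_N)-\E V(Z_N)\bigr)/\E g(Z_N)$. By Minimal Pareto, $\|f_N\|\le1$ and $f_N(\top)-f_N(\bot)=1$. Pass to a subsequence along which $f_N$ converges to some $f_\infty$.

Given $X$ and $Y$, pad them with entries $\Omega$ to a common length $m\ge2$. In Theorem \ref{t:mod}, $\delta\to0$. Applying that theorem to $w+(m-1)\Omega$ and $m\Omega$ gives
\[
f(w)-f(\Omega)=f_N(w)\,\E g(Z_N)+o(\alpha).
\]
Taking $w=\top,\bot$ shows that $\E g(Z_N)/\alpha\to1$. Applying the theorem to $X$ and $Y$ now gives $(F(X)-F(Y))/\alpha\to f_\infty(X)-f_\infty(Y)$.
\end{proof}

\DiffThm*

\begin{proof}
For any function $h$ on $\PP_{N+1}$, the product rule gives
\[
\partial_{uv}\E_Dh(Z_{N+1})=(N+1)\,\E_D\bigl[h(u+Z_N)-h(v+Z_N)\bigr].
\]
Since $\pi$ vanishes on the boundary, integration by parts yields
\begin{equation}\label{e:parts}
\E\bigl[h(u+Z_N)-h(v+Z_N)\bigr]=-\frac1{N+1}\int(\partial_{uv}\pi)\,\E_Dh(Z_{N+1})\,dD.
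\end{equation}
Note that $\partial_{uv}\pi=0$ at interior points where $\pi=0$.

Fix $x\in\PP_{m-2}$ and states $w,w'$, and take $h(z)=V(w+x+z)-V(w'+x+z)$. Then $|\E_Dh(Z_{N+1})|\le G(D):=\E_Dg(x+Z_{N+1})$. On the support of $\pi$ we have $G\le M$. Also
\[
\int G\pi=\sum_{u}\int D(u)\,\E_Dg(x+u+Z_N)\,\pi(D)\,dD\le k\alpha.
\]
By H\"older's inequality, \eqref{e:parts} is at most
\[
\frac{J_q}N\Bigl(\int G^{q/(q-1)}\pi\Bigr)^{1-1/q}\le\frac{J_q}NM^{1/q}(k\alpha)^{1-1/q}\le\frac{kJ_q}N\Bigl(\frac M\alpha\Bigr)^{1/q}\alpha
\]
in absolute value. This bounds the change in $F(w+x')-F(w'+x')$ when one entry of $x'\in\PP_{m-1}$ is changed. Fewer than $m$ changes turn any $x'$ into $x_0$, where the difference equals $f(w)-f(w')$. This proves the theorem when $d(X,Y)=1$, and the general case follows by summing.
\end{proof}

\REVThm*

\begin{proof}
Let $h\colon\PP_{N+1}\to[0,1]$. For a known distribution,
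\[
\E h(u+Z_N)-\E h(Z_{N+1})=\E\bigl[\bigl(h(Z_{N+1})-\tfrac12\bigr)\bigl(\rho_{Z_{N+1}}(u)-1\bigr)\bigr].
\]
The second factor has mean $0$ and variance at most $1/(pN)$. Hence $|\E h(u+Z_N)-\E h(v+Z_N)|\le\tau/m$. For an unknown distribution, the same bound follows from \eqref{e:parts}.

Write $P_X(t)=\Pr[V(X+Z)>t]$ and $P_0=P_{m\bot}$. Changing entries one at a time shows that $|P_X(t)-P_0(t)|\le\tau$ for every foreground $X$, and so for every lottery. Define
\[
\tilde V(z)=\int_0^{V(z)}\chi'(P_0(t))\,dt.
\]
This is strictly increasing in $V(z)$, and its stakes lie between $c_0g$ and $c_1g$. The two differences in the theorem are
\[
\int\bigl(\chi(P_X)-\chi(P_Y)\bigr)\,dt\qquad\text{and}\qquad\int\chi'(P_0)(P_X-P_Y)\,dt.
\]
By the mean value theorem, they differ by at most
\[
L\tau\int|P_X-P_Y|\,dt\le L\tau\,\E|V(X+Z)-V(Y+Z)|.
\]

For the last claim, let $K=c_1/c_0$. Run the proof of Theorem \ref{t:main} for $V$, with $\gamma=\eps/(12K)$, as far as \eqref{e:conc}. At each $D$, the stake-weighted law for $\tilde V$ has density at most $K$ with respect to that for $V$. So, keeping the same $r$, the left side of \eqref{e:conc} for $\tilde V$ is less than $\eps/3$. Since $\tilde V$ satisfies Minimal Pareto, the rest of that proof applies to it unchanged.
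\end{proof}

\OrdThm*

\begin{proof}
Let $I(x,y)$ be $1$ if $x\succ y$, $-1$ if $y\succ x$, and $0$ otherwise. Then $\Phi(X,Y)=\E I(X+Z,Y+Z')=-\Phi(Y,X)$. Define $f(w)=\Phi(w+(m-1)\bot,m\bot)$, so that $f(\bot)=0$.

Regard $\Phi$ as a function of the $2m$ foreground entries. Fix all but two of them, and draw those two independently from $D$. Then $I$ becomes a function of $2N+2$ independent variables. For each pair $\{i,j\}$ of these variables put
\[
I_{ij}=\E[I\mid i,j]-\E[I\mid i]-\E[I\mid j]+\E I.
\]
These are projections of $I$ onto mutually orthogonal subspaces \citep{Hoeffding48}, so $\sum\E I_{ij}^2\le1$. By symmetry within each of the two rosters, at least $N^2/2$ pairs have the same value of $\E I_{ij}^2$ as our two foreground entries. Each pair of states has probability at least $p^2$, so for those entries $\|I_{ij}\|\le\sqrt2/(pN)$.

A mixed second difference of $\Phi$ in the two entries equals the corresponding difference of $I_{ij}$, and so is at most $6/(pN)$ in absolute value. Now move from $(m\bot,m\bot)$ to $(X,Y)$ one entry at a time. The $i$th increment differs by at most $6(i-1)/(pN)$ from what it would be with all other entries at $\bot$, namely $f(w)$ for an entry $w$ of $X$ and $-f(w)$ for an entry $w$ of $Y$. Summing over $i\le2m$ gives the error bound.

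It remains to bound $f(\top)$ below. Call the states other than $\bot$ and $\top$ \emph{middle} states. For rosters $x,y$ of equal length,
\begin{equation}\label{e:dom}
x(\top)-y(\top)>\sum_{w\text{ middle}}|x(w)-y(w)|\quad\implies\quad x\succ y.
\end{equation}
Indeed, we can turn $y$ into $x$ by upgrading its surplus middle entries to $\top$, filling its middle deficits from $\bot$, and then upgrading a positive number of entries from $\bot$ to $\top$.

Condition on $Z'$ and on the middle counts of $Z$. The variances of these counts sum to at most $2N$. So, with probability at least $1/2$, all of them are within $2\sqrt N$ of their means; suppose they are. Then $t=Z(\top)$ is conditionally binomial, with $N(D(\bot)+D(\top))+O(\sqrt N)$ trials and success probability $D(\top)/(D(\bot)+D(\top))$. Its mean is within $2k\sqrt N$ of $ND(\top)$. By the local de Moivre--Laplace theorem, for large $N$, every integer within $8k\sqrt N$ of that mean has probability at least $c/\sqrt N$, where $c>0$ depends only on $D$.

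Write $i(t)$ for $I(m\bot+Z,m\bot+Z')$ as a function of the number $t$ of entries at $\top$ in its first argument. By Ordinal Pareto, $i$ is weakly increasing. By \eqref{e:dom}, it equals $1$ when $t>Z'(\top)+4k\sqrt N$ and $-1$ when $t<Z'(\top)-4k\sqrt N$. So the conditional expectation of $i(t+1)-i(t)$ is at least $2c/\sqrt N$. For all other values of the conditioning variables it is non-negative. Its unconditional expectation is $f(\top)-f(\bot)$, which is therefore at least $c/\sqrt N$.
\end{proof}

\end{document}
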